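# A short proof of the realization of entropy and complexity in a strong orbit equivalence class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecchi-Bernales and Donoso proved that every strong orbit equivalence class of Cantor minimal systems contains a pseudo-Toeplitz subshift of entropy $\log\alpha$ whose complexity, along a subsequence, outgrows any given sequence $g_n$ of exponential rate $\log\alpha$. Under an extra hypothesis on $g_n$, they also obtained complexity smaller than $g_n$. We prove both theorems by one short construction, based on a single matrix factorization and the inequality $q!>(q/e)^q$. The construction also gives the lower bound at all large lengths, and the upper bound under a necessary and sufficient condition.

## 1. Introduction

For a subshift $Y$, let $p_Y(n)$ be the number of its factors of length $n$. This function is nondecreasing and submultiplicative, and
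$$h_{\rm top}(Y)=\lim_n \tfrac1n\log p_Y(n)=\inf_n\tfrac1n\log p_Y(n).$$
Following [CD2], a minimal subshift is *pseudo-Toeplitz* if it has a Bratteli–Vershik representation in which the ratio of the largest to the smallest tower height at level $i$ tends to $1$. We write SOE for strong orbit equivalence.

### Previous results

Boyle and Handelman [BH] showed that every SOE class contains a system of entropy zero, and that the class of the dyadic odometer contains systems of all entropies. Sugisaki realized every finite entropy in every class [S1], and then did so with subshifts [S2]. Cecchi-Bernales and Donoso [CD1] realized arbitrarily low superlinear complexity in every class.

The best previous complexity results for general entropy, and the only proofs of them that I know, are in [CD2]. Suppose $\frac1n\log g_n\to\log\alpha$. Then every SOE class contains pseudo-Toeplitz subshifts $Y$ of entropy $\log\alpha$ of each of the following kinds.

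* **[CD2, Theorem 1.4].** For $\alpha\ge1$, one can have $\liminf g_n/p_Y(n)=0$.
* **[CD2, Theorem 1.2].** For $\alpha>1$, one can have $\liminf p_Y(n)/g_n=0$, under further hypotheses. These include
$$g_{nF(n)}\ge e^{Kn}\alpha^{nF(n)}\quad\text{for all large }n,\tag{$*$}$$
for some $K>2\log\alpha+2$ and some integer-valued function $F$ with $F(n)\to\infty$ and $F(n)=o(n)$.

Remark 1.3 of [CD2] leaves open whether $(*)$ is necessary.

### Results

Let $(X,T)$ be a Cantor minimal system and let $(g_n)$ be a sequence of positive reals.

**Theorem A.** *Let $\alpha\ge1$ and suppose $\frac1n\log g_n\to\log\alpha$. The SOE class of $(X,T)$ contains a pseudo-Toeplitz subshift $Y$ with $h_{\rm top}(Y)=\log\alpha$ and $\lim g_n/p_Y(n)=0$.*

**Theorem B.** *Let $\alpha>1$. The SOE class of $(X,T)$ contains a pseudo-Toeplitz subshift $Y$ with $h_{\rm top}(Y)=\log\alpha$ and $\liminf p_Y(n)/g_n=0$ if and only if $\limsup g_n/\alpha^n=\infty$.*

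Theorem A is [CD2, Theorem 1.4] with a limit in place of the lower limit. Theorem B contains [CD2, Theorem 1.2], since $(*)$ makes $g_n/\alpha^n$ unbounded. It also shows that $(*)$ is not necessary: take $g_n=\alpha^n\log(n+2)$. Section 6 recovers the other results stated in [CD2, §1.1].

### What is simpler

The proof in [CD2] first rebuilds the Bratteli diagram to equalize its heights, and then rebuilds it again by a splitting procedure. It estimates the number of edge orders by Stirling's formula (Lemma 5.1 there). The error terms are controlled with an auxiliary growth function and a case analysis (Lemmas 5.3 and 5.4 there).

Here the diagram is modified once. The main point is the order of the choices: we fix the next level of the original diagram *before* choosing the height of the new towers. A new tower is then a string of $k$ independently chosen blocks from a fixed finite set $R$. There are exactly $|R|^k$ such strings, and it only remains to take $k$ large.

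Several ingredients are borrowed.

* Creating entropy from permutations of an alphabet goes back to Grillenberger [G].
* Splitting vertices and distinguishing the copies by marked edge orders comes from [S2] and [CD2].
* Equalizing heights with two consecutive multiplicities is the device of [CD2, Theorem 1.1].
* Theorem B uses Rényi's count of expansions in a real base [R].

We prove what we need from these sources. The only results quoted for Theorems A and B are the two foundational theorems in the next section, which [CD2] also uses.

## 2. Bratteli diagrams

A Bratteli diagram has finite vertex sets $V_0=\{\text{root}\},V_1,V_2,\dots$. Its incidence matrices count the edges between consecutive levels, with rows indexed by the later level. The *height* $h(v)$ is the number of paths from the root to $v$.

The *dimension group* is the ordered inductive limit of $\mathbb Z\to\mathbb Z^{V_1}\to\mathbb Z^{V_2}\to\cdots$, with the image of $1$ as unit. It is unchanged by *telescoping*, that is, by keeping a subsequence of the levels and multiplying the matrices in between.

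An order on the diagram lists the edges entering each vertex. For $b\in V_{i+1}$, the sources of these edges form a word $\tau_i(b)$ over $V_i$. The diagram is *properly ordered* if some telescoping has positive matrices, and there is exactly one infinite path of minimal edges and exactly one of maximal edges.

**Herman–Putnam–Skau [HPS].** A properly ordered diagram with infinite path space defines a Cantor minimal system, its *Vershik system*. Every Cantor minimal system is conjugate to one of these.

By the definition of the Vershik map, the cylinders of the paths from the root to $v$ are the floors of a clopen tower of height $h(v)$. The towers of each level partition the space, and the floors of all levels together separate points. An orbit climbing the tower $b\in V_{i+1}$ climbs in turn the towers listed in $\tau_i(b)$.

**Giordano–Putnam–Skau [GPS, Theorem 2.1].** Two such systems are strongly orbit equivalent if and only if their dimension groups are isomorphic as ordered groups with unit.

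We obtain subshifts by the usual marker argument.

**Lemma 1.** *Consider an ordered diagram with levels $A_1,A_2,\dots$ after the root. Suppose that for each $i\ge1$ there are distinct letters $a_i,z_i\in A_i$ such that the words $\tau_i(b)$, $b\in A_{i+1}$,*

* *are pairwise distinct, and each contains every letter of $A_i$;*
* *begin with $a_i$, end with $z_i$, and do not contain the factor $z_ia_i$.*

*Then the diagram is properly ordered, and its Vershik system is conjugate to a subshift $Y$. The letters $b\in A_i$ have pairwise distinct names $w(b)$, which are factors of $Y$ of length $h(b)$. For each $i$, every point of $Y$ is a concatenation of names of letters of $A_i$.*

*Proof.* The incidence matrices are positive and $|A_i|\ge2$, so the path space is infinite. A minimal path must pass through every $a_i$, and a maximal path through every $z_i$. Hence both are unique.

Code each point by the sequence of level-1 floors that its orbit visits, and let $Y$ be the image. For $b\in A_1$, let $w(b)$ list the floors of its tower from bottom to top. For $b\in A_{i+1}$, put $w(b)=w(\tau_i(b))$, extending $w$ by concatenation. The code of a point is then the concatenation of the names of the level-$i$ towers that it visits.

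A finite or bi-infinite concatenation of level-$i$ names determines its letters and its cutting positions. For $i=1$, this holds because different floors are different symbols. To pass from $i$ to $i+1$, recover the level-$i$ letters, cut in the middle of every $z_ia_i$, and invert $\tau_i$.

In particular, the level-$i$ names are distinct. Moreover, the code of a point determines its floor at every level. So the coding is injective, and hence a conjugacy. ∎

## 3. The construction

Take a diagram for $(X,T)$ and forget its order. We may assume that its matrices are positive and that every level after the root has at least two vertices. To arrange this, put a new vertex in the middle of each edge and telescope to suitable new levels. The number of paths from a fixed vertex to each vertex of level $t$ then tends to infinity with $t$, uniformly over that level.

Fix real numbers $\beta_1\ge\beta_2\ge\cdots\ge1$ with limit $\alpha$. We choose levels $U_1=V_1,U_2,U_3,\dots$ of the diagram and integers $N_1<N_2<\cdots$, in the order
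$$U_1,\ N_1,\ U_2,\ N_2,\ \dots$$
At every stage, **any sufficiently large $N_i$ is allowed**. Write $H_i=\max_{u\in U_i}h(u)$.

### Step 1. An alphabet with nearly equal heights

Given $U_i$ and $N=N_i\ge3H_i$, put
$$q=\lceil e\beta_i^{N}\rceil,\qquad A_i=U_i\times\{0,1,\dots,q\},\qquad k_u=\lfloor N/h(u)\rfloor\quad(u\in U_i).$$
The letter $(u,c)$ *stands for* $k_u$ copies of $u$, except that $(u,1)$ stands for $k_u-1$ copies. Let $K_i$ be the $A_i\times U_i$ matrix recording these multiplicities. Each row has one nonzero entry, which is at least $2$.

A letter standing for $k$ copies of $u$ is given height $kh(u)$. All these heights lie in $(N-2H_i,N]$. Let $\ell_i$ be the smallest of them. We take $N_i$ so large that
$$\frac{N_i}{\ell_i}\le1+\frac1i,\qquad \frac{\log|A_i|}{\ell_i}\le\log\beta_i+\frac1i.\tag{1}$$

### Step 2. Blocks

Let $U_{i+1}$ be a much later level, and let $M(v,u)$ count the paths from $u\in U_i$ to $v\in U_{i+1}$. Since $k_u$ and $qk_u-1$ are coprime and $M(v,u)$ is large, we can write
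$$M(v,u)=r_{vu}\,k_u+m_{vu}\,(qk_u-1),\qquad 1\le r_{vu}<qk_u,\quad m_{vu}\ge1,\tag{2}$$
with integers $r_{vu}$ and $m_{vu}$. Define a positive $U_{i+1}\times A_i$ matrix by
$$B_i(v,(u,0))=r_{vu},\qquad B_i(v,(u,c))=m_{vu}\quad(1\le c\le q).$$
Equation (2) says exactly that $B_iK_i=M$.

Call the letters $(u,0)$ *spacers*. Enumerate $U_i=\{u_1,\dots,u_d\}$, where $d\ge2$, and put
$$s_v=(u_1,0)^{r_{vu_1}}\cdots(u_d,0)^{r_{vu_d}}.$$
Let $R_v$ be the set of words without spacers in which each letter $(u,c)$ with $c\ge1$ occurs exactly $m_{vu}$ times. For every $x\in R_v$, the letter counts of $s_vx$ are given by row $v$ of $B_i$.

Put $m_v=\sum_u m_{vu}$. Concatenating $m_{vu}$ permutations of $(u,1),\dots,(u,q)$ for each $u$ in turn shows that $|R_v|\ge(q!)^{m_v}$. On the other hand,
$$h(v)=\sum_{b\in A_i}B_i(v,b)h(b)\le Nqm_v+C_0,$$
where $C_0=Nq\sum_u k_u$ does not depend on the choice of $U_{i+1}$. Therefore
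$$\frac{|R_v|}{\beta_i^{h(v)}}\ge\beta_i^{-C_0}\left(\frac{q!}{\beta_i^{Nq}}\right)^{m_v}.$$

We have $q!>(q/e)^q\ge\beta_i^{Nq}$, and $\min_v m_v\to\infty$ as $U_{i+1}$ is taken later. So we can fix $U_{i+1}$ such that the right side exceeds $1$ for every $v$. Since $U_{i+1}$ is finite, there is then $\rho>\beta_i$ with
$$|R_v|\ge\rho^{h(v)}\qquad(v\in U_{i+1}).\tag{3}$$

### Step 3. The substitution

Apply Step 1 to $U_{i+1}$, with $N_{i+1}$ still to be chosen. If $b\in A_{i+1}$ stands for $k$ copies of $v$, we take $\tau_i(b)$ of the form
$$\tau_i(b)=(s_vx_1)(s_vx_2)\cdots(s_vx_{k-1})(x_ks_v),\qquad x_1,\dots,x_k\in R_v.\tag{4}$$
Note the reversed order in the last bracket.

All words in $R_v$ have the same length. Hence the number of candidates for $\tau_i(b)$ is
$$|R_v|^k\ge\rho^{kh(v)}\ge\rho^{N_{i+1}-2H_{i+1}}.$$
As $N_{i+1}\to\infty$, we have $|A_{i+1}|=O(\beta_{i+1}^{N_{i+1}})$, and $\beta_{i+1}<\rho$. So for all large $N_{i+1}$, every letter has at least $|A_{i+1}|$ candidates. Choose the words $\tau_i(b)$ one at a time so that they are pairwise distinct. This completes the inductive step.

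The alphabets $A_i$ and the words $\tau_i(b)$ define an ordered diagram, in which each $b\in A_1$ is joined to the root by $h(b)$ edges, ordered arbitrarily.

**Proposition 2.** *For any choice of pairwise distinct words (4) at each stage, this diagram represents a pseudo-Toeplitz subshift $Y$ in the SOE class of $(X,T)$. Moreover,*
$$p_Y(N_i)\ge\beta_i^{N_i}\ \text{ for all } i,\qquad h_{\rm top}(Y)=\log\alpha.$$

*Proof.* Put $a_i=(u_1,0)$ and $z_i=(u_d,0)$. Each word (4) contains every letter, begins with $a_i$ and ends with $z_i$. It does not contain $z_ia_i$, because $s_v$ does not, and the copies of $s_v$ are separated by nonempty words without spacers. So Lemma 1 gives a minimal subshift $Y$.

The word (4) has letter counts $kB_i(v,\cdot)$, so the incidence matrix of $\tau_i$ is $K_{i+1}B_i$. Consider the diagram
$$\mathbb Z\longrightarrow\mathbb Z^{U_1}\xrightarrow{K_1}\mathbb Z^{A_1}\xrightarrow{B_1}\mathbb Z^{U_2}\xrightarrow{K_2}\mathbb Z^{A_2}\xrightarrow{B_2}\cdots.$$
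Telescoping it to the levels $A_i$ gives the new diagram. Telescoping it to the levels $U_i$ gives a telescoping of the original diagram. By [GPS], $Y$ is in the SOE class of $(X,T)$. This also shows that the tower heights are those assigned in Step 1, so $Y$ is pseudo-Toeplitz by (1).

For a fixed $u\in U_i$, the $q$ letters $(u,c)$ with $c\ne1$ have distinct names of the same length, which is at most $N_i$. Thus $p_Y(N_i)\ge q\ge\beta_i^{N_i}$, and so $h_{\rm top}(Y)\ge\log\alpha$.

A factor of length $n$ is determined by $\lceil n/\ell_i\rceil+1$ consecutive level-$i$ names and a starting position in the first. Thus
$$p_Y(n)\le N_i|A_i|^{\lceil n/\ell_i\rceil+1}.$$
By (1), $h_{\rm top}(Y)\le\log\beta_i+1/i$ for every $i$. Hence $h_{\rm top}(Y)\le\log\alpha$. ∎

## 4. Proof of Theorem A

Take $\beta_i=\alpha+1/i$. Since $g_n^{1/n}\to\alpha$, we may choose each $N_i$ so large that
$$ng_n\le\beta_{i+3}^{\,n}\qquad\text{for all }n\ge N_i.\tag{5}$$
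Proposition 2 gives $p_Y(N_i)\ge N_i\,g_{N_i}$. This already proves [CD2, Theorem 1.4].

For the full limit, also choose each $N_{i+1}$ so large that
$$\beta_{i+1}^{N_{i+1}}\ge\beta_{i+2}^{N_{i+1}+N_i}.$$
Let $i\ge2$ and $N_{i-1}\le n\le N_i$, and put $j=\lceil N_{i+1}/n\rceil$. Then $N_{i+1}\le jn\le N_{i+1}+N_i$, so
$$p_Y(n)^j\ge p_Y(N_{i+1})\ge\beta_{i+1}^{N_{i+1}}\ge\beta_{i+2}^{\,jn}.$$
By (5) at index $i-1$, we get $p_Y(n)\ge\beta_{i+2}^{\,n}\ge ng_n$. Thus $g_n/p_Y(n)\le1/n$ for all $n\ge N_1$. ∎

## 5. Proof of Theorem B

If $h_{\rm top}(Y)=\log\alpha$, then $p_Y(n)\ge\alpha^n$ for all $n$. So the condition $\limsup g_n/\alpha^n=\infty$ is necessary.

For sufficiency, we restrict the sequences $x_1,\dots,x_k$ in (4), using the following classical count.

**Lemma 3** (Rényi). *For each real $\gamma>1$ there is a set $D(\gamma)$ of words over $\{0,\dots,\lceil\gamma\rceil-1\}$, closed under taking factors, whose number $d_m$ of words of length $m$ satisfies*
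$$\gamma^m\le d_m\le\frac{\gamma^{m+1}}{\gamma-1}.$$

*Proof.* Let $f(t)=\gamma t\bmod1$ on $[0,1)$. Let $D(\gamma)$ consist of the digit strings
$$\lfloor\gamma t\rfloor\,\lfloor\gamma f(t)\rfloor\cdots\lfloor\gamma f^{m-1}(t)\rfloor\qquad(t\in[0,1),\ m\ge0).$$
This set is closed under taking factors.

By induction on $m$, the points with a given string of length $m$ form an interval $[t_0,t_1)$ of length at most $\gamma^{-m}$, on which $f^m(t)=\gamma^m(t-t_0)$. Indeed, the next digit cuts such an interval, starting from the left, into intervals of length $\gamma^{-m-1}$ and at most one shorter interval. Since the intervals partition $[0,1)$, we get $d_m\ge\gamma^m$ and $d_{m+1}\le\gamma^{m+1}+d_m$. Summing from $d_0=1$ gives the upper bound. ∎

Run the construction with $\beta_i=\alpha$ for all $i$. Suppose Step 2 of stage $i$ is complete. Write $V=U_{i+1}$ and $H=H_{i+1}$, and let $\rho>\alpha$ be as in (3).

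**Claim.** *There is a constant $C$, depending only on $|V|,H,\rho,\alpha$, with the following property. For each sufficiently large $n$, Step 3 can be carried out, with any sufficiently large $N_{i+1}$, so that $p_Y(n)\le C\alpha^n$ whatever the later choices are.*

*Proof.* Let $n$ be so large that $\theta=\alpha(1+1/n)\le\rho$, and put $\gamma_v=\theta^{h(v)}$. By (3), we can identify the digits $0,\dots,\lceil\gamma_v\rceil-1$ with distinct words of $R_v$. Take $N_{i+1}$ so large that $k\ge2n$ in every word (4), and allow only the choices with
$$x_1\cdots x_{k-n}\in D(\gamma_v),\qquad x_{k-n+1}=\cdots=x_k=0.$$
Each letter still has at least
$$\gamma_v^{k-n}\ge\theta^{N_{i+1}-(n+2)H}$$
candidates. Since $\theta>\alpha$, this exceeds $|A_{i+1}|=O(\alpha^{N_{i+1}})$ for large $N_{i+1}$. So the words $\tau_i(b)$ can again be chosen distinct.

Each bracket in (4) has a name of length $h(v)$. Split $w(b)$ into a *free part*, coming from the first $k-n$ brackets, and a *fixed part*, coming from the last $n$. Both parts have length at least $n$. The fixed part depends only on $v$ and has length at most $nH$.

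Consider a factor of length $r\le n$ of a free part. It is determined by $v$, a starting position in the name of a bracket, and a word of $D(\gamma_v)$. The length of that word is determined by $r$, $v$ and the position, and is at most $r/h(v)+2$. We have $\alpha\le\gamma_v\le\rho^H$ and $\theta^r\le e\alpha^r$. By Lemma 3, the number of such factors is at most
$$\sum_{v\in V}h(v)\,\frac{\gamma_v^{\,r/h(v)+3}}{\gamma_v-1}\le C_1\alpha^r,\qquad C_1=\frac{e\,|V|H\rho^{3H}}{\alpha-1}.$$

Free and fixed parts alternate in every point of $Y$, and a factor of length $n$ meets at most two parts. At most $|V|Hn$ such factors lie inside a fixed part. Any other consists of a factor of length $r\in[1,n]$ of a free part, together with $n-r$ symbols from the end of the preceding fixed part or from the start of the following one. Hence
$$p_Y(n)\le|V|Hn+2|V|\sum_{r=1}^nC_1\alpha^r\le C\alpha^n,\qquad C=\frac{|V|(H+2\alpha C_1)}{\alpha-1}.$$
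This proves the claim. ∎

The constant $C$ is known before $n$ is chosen. Since $\limsup g_n/\alpha^n=\infty$, at stage $i$ we can apply the claim with some $n=n_i\ge i$ satisfying $g_n\ge iC\alpha^n$. Then $p_Y(n_i)/g_{n_i}\le1/i$. Proposition 2 gives the remaining assertions of Theorem B. ∎

## 6. The remaining statements of [CD2]

This section is not needed for Theorems A and B. Corollary 1.6 of [CD2] follows from Theorem A with $\alpha=1$. The next statement contains Corollaries 1.5, 1.7 and 1.8 of [CD2].

**Corollary C.** *If the dimension group of $(X,T)$ is divisible, the subshifts in Theorems A and B can be taken Toeplitz. Consequently, the same entropy and complexity conclusions can be achieved by Toeplitz subshifts with any prescribed metrizable Choquet simplex of invariant measures.*

*Proof.* In Step 1, take $N_i$ divisible by all $h(u)$ with $u\in U_i$. Let every letter $(u,c)$, including $(u,1)$, stand for $k_u=N_i/h(u)$ copies of $u$.

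By divisibility, the class of the basis vector of $u$ is $k_u$ times an element of the inductive limit. This equality holds at all sufficiently late levels. So $k_u$ divides every $M(v,u)$ once $U_{i+1}$ is late enough. Replace (2) by
$$M(v,u)=r_{vu}k_u+m_{vu}qk_u,\qquad1\le r_{vu}\le q,\quad m_{vu}\ge1.$$
Everything else is unchanged, and now all level-$i$ names have length $N_i$.

The code of the minimal path has a cut at the origin at every level. Every level-$(i+1)$ name begins with $w(a_i)$ and ends with $w(z_i)$. Hence the coordinates of this code in $[-N_i,N_i)$ repeat with period $N_{i+1}$. It is therefore a Toeplitz sequence, and its orbit closure is $Y$ by minimality.

For the last assertion we use the same standard realization facts as [CD2]. Let $\Delta$ be a metrizable Choquet simplex. Take a countable dense $\mathbb Q$-subspace of the continuous affine functions on $\Delta$ that contains $1$. With the strict order and unit $1$, it is a simple dimension group with state space $\Delta$ [E], and it is divisible. By [HPS], it is the dimension group of a Cantor minimal system, and every such system has a simplex of invariant measures affinely homeomorphic to $\Delta$. Apply the first assertion to this system. ∎

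**Remark.** Taking $q=1$ in Steps 1 and 2, and omitting all counting, gives essentially the original proof of [CD2, Theorem 1.1]. The new diagram has the same dimension group and has $2|U_i|$ vertices at level $i$. The entries of the matrix leading to that level are at least $N_i/H_i-2$. Its largest height $L_i$ satisfies $L_i-\ell_i\le2H_i$. Given functions $f$ and $\eta$ with $n\eta(n)\to\infty$, a large $N_i$ therefore makes these entries at least $f(2|U_i|)$ and gives $\ell_i/L_i\ge1-\eta(L_i)$, as that theorem asserts.
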